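\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{The axion pump and the magneto-electric response at strong disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chern number of a pump in odd dimension $d\geq 3$ is shown to be quantized and homotopy invariant in a mobility gap, once the localized levels that cross the Fermi energy are accounted for. Without their contribution, quantization can fail. In dimension three, the magneto-electric response and the surface Hall conductivity of a strongly disordered time-reversal symmetric insulator are proved to equal one half of its $\ZZ_2$ index, modulo integers.
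\end{abstract}

\section{Introduction}

The first Chern number of a disordered two-dimensional insulator is quantized whenever the Fermi energy lies in a mobility gap, that is, in an interval of possibly dense but localized spectrum \cite{BES}. Prodan, Leung and Bellissard \cite{PLB} extended this theorem to the $n$th-Chern number in dimension $2n$. Their motivation was a problem in dimension three. A strong topological insulator should have a magneto-electric response $\alpha=\frac12$ modulo integers, in units of $e^2/h$, which shows up as a half-integer Hall conductivity of any insulating surface \cite{QHZ,EMV,NN}. Real samples have impurity states at the Fermi energy, so one wants to know whether this survives in a mobility gap.

The link with the second Chern number is the axion pump. Let $H(\tau)$ be a path $\gamma$ of three-dimensional Hamiltonians with time-reversal symmetric endpoints. Together with its time-reversed image $\theta\gamma$ it forms a loop, and the parameter of the loop serves as a fourth momentum. If the Fermi energy stays in a \emph{spectral} gap, the variation of $\alpha$ is
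\begin{equation}\label{ME}
\Delta\alpha(\gamma)=\tfrac12 C_2(\gamma-\theta\gamma),
\end{equation}
also in the presence of disorder \cite{LP13}. The corresponding bulk-boundary principle is known under the same condition \cite{LP20}.

In a mobility gap, a $\ZZ_2$ index has been constructed by Fredholm methods \cite{GS,KK}, but to our knowledge it has not been tied to the magneto-electric response. Leung and Prodan \cite{LP26} recently singled out the quantization of the axion pump in this regime as a long-standing open problem, and gave numerical evidence for it. In dimension one the analogous statement fails \cite{Hay}. The difficulty is that there is no disorder in the fourth direction. Localized levels cross the Fermi energy, typically at a dense set of values of $\tau$, and the Fermi projection jumps at each crossing. The Sobolev condition of Ref.~\cite{PLB} is then violated.

In this paper we solve the problem. Section 2 introduces the models and the localization assumptions. Section 3 develops a differential calculus for the discontinuous Fermi projection. Sections 4, 5 and 6 prove the three statements below, in this order.\medskip

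\noindent{\it Summary of the main results.} A) Consider a loop of homogeneous lattice Hamiltonians in dimension $d=2n-1\geq3$, with a common mobility gap $\Delta$. For almost every Fermi energy $E\in\Delta$, the Fermi projection has a derivative at almost every $\tau$, and the usual Chern density $\ch(\tau,E)$ is integrable. Each localized level carries a real number, its Chern-Simons moment (Eq.~\ref{moment}). Let $\fl(\tau,E)$ be the rate per unit volume at which these moments enter the Fermi sea. Then
\begin{equation}
C_n=\oint\big(\ch(\tau,E)+\fl(\tau,E)\big)\,d\tau
\end{equation}
is an integer. It does not depend on $E$, and it is invariant under deformations of the loop that preserve the mobility gap.

B) Let $d=3$. Along a path joining two time-reversal symmetric Hamiltonians with $\ZZ_2$ indices $\nu_0$ and $\nu_1$, the same integral equals $\frac12(\nu_1-\nu_0)$ modulo integers. The Hall conductivity of any localized surface of a time-reversal symmetric insulator equals $\frac12\nu$ modulo integers.

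C) The Fermi-level term $\fl$ cannot be dropped. There is a pump with Anderson disorder for which $\oint\ch\,d\tau$ is not an integer. For $d=3$ and simple spectrum, smoothing the Fermi projection recovers exactly one sixth of $\fl$. We give a corrected formula, involving only smooth functions of $H$, that converges to the integer.\medskip

Thus the quantization conjectured in Ref.~\cite{LP26} holds after a correction, and in general only after it. Our results concern independent electrons and are statements about Fermi projections. We do not derive them from the time-dependent Schr\"odinger equation.

The main tool is the determinant $\det(1-P+PuP)$, where $P$ is the Fermi projection and $u$ is a slowly varying unitary matrix function of degree one. For $d=3$, $u$ takes values in $SU(2)$. When a level localized near $x$ is filled, the determinant is multiplied by approximately $\det u(x)=1$, so its phase has a winding number in spite of the jumps. For $d=1$, $u$ is a phase factor and $\det u(x)\neq1$. This accounts for the contrast between the two dimensions.

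Several ingredients have precedents. For $d=1$ the determinant is Resta's formula for the polarization \cite{Resta}. For $d=3$ it is modelled on the phase that a $\theta$-vacuum acquires under a large gauge transformation \cite{JR}. Signs of determinants were used as $\ZZ_2$ invariants of finite samples in Refs.~\cite{HL,Lor}. The Chern-Simons moment is the increment of a finite-sample expression from Ref.~\cite{MSCV}. A correction by localized states also appears in the edge conductance of Elgart, Graf and Schenker \cite{EGS}.

\section{Lattice-models and their pumps}

\subsection{The Chern number of a gapped pump}

Let $d=2n-1$ with $n\geq2$. The Hilbert space is $\ell^2(\ZZ^d,\mathbb{C}^q)$, the position operators are $X_j$, and $\chi_x$ projects onto the site $x$. We write $A(x,y)=\chi_xA\chi_y$ and $\langle x\rangle=1+|x|$. The disorder configurations $\omega$ form a probability space $\Omega$, with expectation $\EE$ and an ergodic measure-preserving action of $\ZZ^d$. Operators are covariant under the magnetic translations of a fixed uniform field. The trace per volume and the derivations are
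\begin{equation}
\TT(A)=\EE\,\tr A(0,0),\qquad \partial_jA=\imath[X_j,A].
\end{equation}
With $\epsilon$ the totally antisymmetric tensor and repeated indices summed, we abbreviate
\[
\epsilon(AX)^d=\epsilon^{j_1\ldots j_d}AX_{j_1}\cdots AX_{j_d},\qquad
\epsilon(\partial A)^d=\epsilon^{j_1\ldots j_d}\partial_{j_1}A\cdots\partial_{j_d}A .
\]

We consider covariant self-adjoint Hamiltonians $H_\lambda$ of a fixed finite range, with $\lambda$ in a compact subset $\mathcal M$ of a Euclidean space. They are $C^1$ in $\lambda$, and $H_\lambda$ and $\nabla_\lambda H_\lambda$ are bounded uniformly in $\lambda$ and $\omega$. A \emph{path} $\gamma$ is a piecewise $C^1$ map $\tau\in[0,2\pi]\mapsto\lambda(\tau)\in\mathcal M$, and a \emph{pump} is a closed path. A dot denotes $d/d\tau$. We put $P=P_E=\chi_{(-\infty,E]}(H)$ and $Q=1-P$.

If $E$ stays in a spectral gap, the $n$th-Chern number of a pump \cite{PLB} is $\oint\ch\,d\tau$, where
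\begin{equation}\label{ch}
\ch(\tau,E)=\frac{(2\pi\imath)^n}{2\pi\,n!}\sum_\sigma(-1)^\sigma\,\TT\Big(P\prod_{i=1}^{2n}\partial_{\sigma_i}P\Big),\qquad \partial_{2n}P=\dot P .
\end{equation}

\subsection{Pumps in a mobility gap}

Let $\Delta$ be a bounded open interval. We make two assumptions, with constants independent of $\lambda\in\mathcal M$.
\begin{itemize}
\item[(H1)] For each $\lambda$, the spectrum of $H_\lambda$ in $\Delta$ is almost surely pure point. Let $E_k$ be the distinct eigenvalues in $\Delta$, $\rho_k$ the eigenprojections, and $\|\cdot\|_2$ the Hilbert-Schmidt norm. For every $N$,
\begin{equation}
\EE\,\KK(x,y)\leq C_N\langle x-y\rangle^{-N},\qquad \KK(x,y)=\sum_k\|\chi_x\rho_k\|_2\,\|\chi_y\rho_k\|_2 .
\end{equation}
\item[(H2)] $\TT(\chi_A(H_\lambda))\leq C|A|$ for all Borel sets $A\subset\Delta$.
\end{itemize}

Both are standard properties of an Anderson insulator. For independent on-site disorder with a bounded density, (H2) is the Wegner estimate. For simple eigenvalues, $\KK$ is the usual eigenfunction correlator, and (H1) follows from the Aizenman-Molchanov bound used in Ref.~\cite{PLB}; see Ref.~\cite{AW}. For degenerate eigenvalues, (H1) expresses the decay of eigenfunction correlations obtained from the multiscale analysis in Ref.~\cite{GK}. The assumptions concern each $H_\lambda$ separately, and we do not require independence of the disorder.

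\section{The differential calculus in a mobility gap}

We fix an open interval $\Delta_0$ whose closure lies in $\Delta$, and take all Fermi energies in $\Delta_0$. Since $\Delta_0$ is arbitrary, the results extend to $\Delta$. For an eigenvalue $E_k$, we put $P_k^-=\chi_{(-\infty,E_k)}(H)$ and $P_k^+=P_k^-+\rho_k$.

\subsection{Majorants}

A \emph{majorant} is a non-negative random kernel $K$, possibly depending on $\lambda$, such that
\[
\|K(x,y)\|_{L^r(\Omega)}\leq C_{r,N}\langle x-y\rangle^{-N}
\]
for all finite $r$ and $N$, uniformly in $\lambda$. For a bounded kernel it suffices to check $r=1$. Sums and matrix products of majorants are majorants, by the inequalities of Minkowski and H\"older.

Since $\KK\leq q$, the kernel $\KK$ is a majorant. It bounds the kernel of $g(H)$ whenever $|g|\leq\chi_\Delta$. Smooth functions of $H$ have rapidly decaying kernels, with deterministic bounds. A step function is the sum of one function of each kind. Hence a single majorant bounds all the $P_E$ and $P_k^\pm$ with energies in $\Delta_0$.

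We write $\Xi_x$ for random variables $\geq1$ that do not depend on the energy and whose moments are all bounded, uniformly in $x$ and $\lambda$. For an eigenprojection $\rho$ we put
\begin{equation}
\ell_x(\rho)=\sum_y\langle y-x\rangle^N\|\chi_y\rho\|_2,\qquad \beta_x(\rho)=\frac{\|\chi_x\rho\|_2^2}{\Tr\rho}.
\end{equation}
Note that $\sum_x\beta_x(\rho)=1$. Both $\Xi_x$ and $N$ may increase from line to line. We use three facts.
\begin{itemize}
\item[(a)] Let $A$ be a product of a bounded number of factors, each equal to one of the projections $P_E$, $P_k^\pm$ or to a multiplication operator bounded by a power of $\langle X-x\rangle$. Then $\|A\chi_x\|\leq\Xi_x$ and $\|A\rho\|_2\leq\Xi_x\ell_x(\rho)$.
\item[(b)] $\Tr\rho$ and any fixed power of $\ell_x(\rho)$ are bounded by $C\ell_x(\rho)$, with a larger $N$.
\item[(c)] $\EE\sum_k\|\chi_x\rho_k\|_2\,\Xi_x\,\ell_x(\rho_k)\leq C$. The same holds with $\beta_x(\rho_k)$ in place of $\|\chi_x\rho_k\|_2$.
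\end{itemize}
For (a), multiplying the majorants gives $\|A\chi_y\|\leq\langle y-x\rangle^{N'}\Xi_y$, and $\sum_y\langle y-x\rangle^{-d-1}\Xi_y$ is again of type $\Xi_x$. Fact (b) follows from $\|\chi_y\rho\|_2^2\leq q$ and H\"older's inequality with the weight $\langle y-x\rangle^{-d-1}$. Fact (c) holds because $\KK$ is a majorant. In particular, the $\rho_k$ have finite rank.

\subsection{The derivative of the Fermi projection}

First-order perturbation theory suggests the definition
\begin{equation}\label{G}
\dot P=G+G^*,\qquad G=G_E=-\int_0^\infty e^{-t(H-E)}Q\dot HP\,e^{t(H-E)}\,dt .
\end{equation}
For a finite set $B\subset\ZZ^d$, we write $A_B=\chi_BA\chi_B$. We also put $\dot E_k=\Tr(\rho_k\dot H)/\Tr\rho_k$.

\medskip\noindent{\bf Proposition 1.} Along any path, the following hold almost surely.
\begin{enumerate}
\item[(i)] The matrix elements of Eq.~\ref{G} converge absolutely for almost every $(\tau,E)$, and $G=QGP$. There is a majorant $K$ with $\int_{\Delta_0}|G_E(x,y)|\,dE\leq|\dot\lambda|K(x,y)$.
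\item[(ii)] For almost every $\tau$, $\rho_k\dot H\rho_k=\dot E_k\rho_k$ for all $E_k\in\Delta_0$.
\item[(iii)] For finite $B$ and almost every $E$, the function $\tau\mapsto P_B$ agrees almost everywhere with a function of bounded variation, whose limits at the endpoints are the values of $P_B$ there. This function has no singular continuous part, and its derivative is $\dot P_B$. It jumps at the \emph{crossings}, where $E_k=E$ and $\chi_B\rho_k\neq0$. The jump is from $(P_k^-)_B$ to $(P_k^+)_B$ if $\dot E_k<0$, and the reverse if $\dot E_k>0$. For measurable $h(\tau,k)\geq0$ vanishing when $\chi_B\rho_k=0$,
\begin{equation}\label{count}
\int_{\Delta_0}dE\sum_{\text{crossings at }E}h=\int d\tau\sum_{E_k\in\Delta_0}|\dot E_k|\,h .
\end{equation}
\end{enumerate}

\noindent{\it Proof.} (i) Split both $Q$ and $P$ into their spectral parts inside and outside $\Delta$. The contribution of the two inside parts is bounded by
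\[
\sum_{E_l\leq E<E_k}\frac{|(\rho_k\dot H\rho_l)(x,y)|}{E_k-E_l}.
\]
Integration over $E$ cancels the denominator, and the result is at most the matrix product $(\KK|\dot H|\KK)(x,y)$. Each of the other three contributions contains a factor $e^{-t|H-E|}$ restricted to the spectrum on one side of $\Delta$. This factor is the sum of a smooth function and a function supported in $\Delta$, both of size $e^{-ct}$. Its kernel is therefore at most $e^{-ct}K$, and the $t$-integral converges uniformly in $E$.

(ii), (iii) Let $\varphi\in C_c^\infty(\Delta_0)$ and $f(s)=\int_s^\infty\varphi$, so that $f(H)=\int\varphi(E)P_E\,dE$. By the Daletskii-Krein formula \cite{BS}, the derivative of $f(H)$ is obtained by multiplying $\dot H$, in the spectral representation of $H$, by the divided difference of $f$. This divided difference is $-(s-s')^{-1}\int_{s'}^s\varphi$ for $s>s'$, and $-\varphi(s)$ for $s=s'$. Comparing with Eq.~\ref{G}, block by block, we get
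\begin{equation}\label{DK}
\frac{d}{d\tau}\int\varphi(E)P_E\,dE=\int\varphi(E)\dot P_E\,dE-\sum_k\varphi(E_k)\,\rho_k\dot H\rho_k .
\end{equation}
By Fubini's theorem, almost surely this holds for almost every $\tau$. As a function on the rectangle $(0,2\pi)\times\Delta_0$, the matrix $P_B$ therefore has the distributional derivatives
\begin{equation}\label{meas}
D_EP_B=d\tau\sum_k(\rho_k)_B\,\delta_{E_k},\qquad
D_\tau P_B=\dot P_B\,d\tau\,dE-d\tau\sum_k(\rho_k\dot H\rho_k)_B\,\delta_{E_k}.
\end{equation}
The total variation of each matrix element is at most $C\int K(x,y)\,d\tau$, which is finite.

We now use the structure theory of functions of bounded variation in two variables \cite[Theorems 3.77, 3.78, 3.107, 3.108]{AFP}. The jump set $\mathcal J$ of such a function is countably rectifiable. Almost everywhere for the length measure $dl$, it has a unit normal $(n_\tau,n_E)$ and two one-sided traces. On $\mathcal J$, the gradient is the difference of the traces times $(n_\tau,n_E)\,dl$. On almost every line parallel to an axis, the function has bounded variation and jumps exactly on $\mathcal J$, from one trace to the other. The absolutely continuous, jump and singular continuous parts of a partial derivative are the integrals of the corresponding parts on these lines. By the area formula, counting the points of $\mathcal J$ on the lines of constant $\tau$, respectively of constant $E$, gives the measure $|n_E|\,dl$, respectively $|n_\tau|\,dl$.

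On a line of constant $\tau$, the function $P_B$ jumps from $(P_k^-)_B$ to $(P_k^+)_B$ at each $E_k$ with $\chi_B\rho_k\neq0$. This identifies $\mathcal J$ and the traces. It also shows that both singular measures in Eq.~\ref{meas} are carried by $\mathcal J$ and are absolutely continuous with respect to $|n_E|\,dl$. So there is no singular continuous part, and we may take $n_E>0$ almost everywhere on $\mathcal J$. Comparing the two measures gives
\[
(\rho_k\dot H\rho_k)_B=-(n_\tau/n_E)\,(\rho_k)_B .
\]
Letting $B$ increase, we obtain (ii), with $\dot E_k=-n_\tau/n_E$. Restriction to the lines of constant $E$ gives (iii), and Eq.~\ref{count} is the identity $|n_\tau|\,dl=|\dot E_k|\,n_E\,dl$. The statement about the endpoints follows from the continuity of $f(H)$ in $\tau$. \qed

\subsection{The Fermi-level term}

From now on $\ch$ is defined by Eqs.~\ref{ch} and \ref{G}. We define the \emph{Chern-Simons moment} of a level by
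\begin{equation}\label{moment}
\mm_k=\frac{c_n}{d}\,\Tr\big\{\epsilon(P_k^+X)^d-\epsilon(P_k^-X)^d\big\},\qquad c_n=\frac{(-2\pi\imath)^{n-1}}{(n-1)!}.
\end{equation}
After expanding $P_k^+=P_k^-+\rho_k$, every term contains $\rho_k$, so the trace exists by (a). Taking adjoints shows that $\mm_k$ is real.

The moment does not depend on the origin. A shift of $X$ produces antisymmetrized traces with $d-1$ position operators, and these vanish because a cyclic permutation of an even number of indices is odd. Here we use $d\geq3$. We may therefore replace $X$ by $X-x$, which gives $|\mm_k|\leq\Xi_x\ell_x(\rho_k)$ for every $x$. For $d=3$ and a simple level with eigenvector $\psi$, the relation $\epsilon^{ijl}X_jX_l=0$ gives
\begin{equation}\label{moment3}
\mm_k=2\pi\imath\,\epsilon^{ijl}\,\langle\psi|X_iP_k^-X_j(1-P_k^+)X_l|\psi\rangle .
\end{equation}

For Borel sets $A\subset\Delta_0$ we put
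\begin{equation}\label{fl}
M_\lambda(A)=\EE\sum_{E_k\in A}\beta_0(\rho_k)\,\mm_k,\qquad
\int_A\fl(\tau,E)\,dE=-\EE\sum_{E_k\in A}\beta_0(\rho_k)\,\dot E_k\,\mm_k .
\end{equation}
By the Cauchy-Schwarz inequality, (b), (c) and (H2),
\begin{equation}\label{Mbound}
\EE\sum_{E_k\in A}\beta_0(\rho_k)\,|\mm_k|\leq C\,\TT(\chi_A(H))^{1/2}\leq C|A|^{1/2}.
\end{equation}
Hence the density $\fl$ exists. Together with Proposition 1(i), this gives
\begin{equation}\label{length}
\int_{\Delta_0}\big(|\ch|+|\fl|\big)\,dE\leq C|\dot\lambda| .
\end{equation}
For a path $\gamma$ and almost every $E$ we can now define
\begin{equation}\label{alpha}
\Delta\alpha(\gamma,E)=\int_0^{2\pi}\big(\ch(\tau,E)+\fl(\tau,E)\big)\,d\tau .
\end{equation}
In a spectral gap $\fl=0$, and this is the usual expression.

\section{Quantization and homotopy invariance at strong disorder}

\subsection{Construction of the determinant}

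Let $\sigma_1,\ldots,\sigma_d$ be anticommuting self-adjoint unitaries on the spinor space $\mathbb{C}^{2^{n-1}}$, with $\sigma_1\cdots\sigma_d=\imath^{n-1}$. For $d=3$ they are the Pauli matrices. The matrices $a+\imath\,b\cdot\sigma$ with $a^2+|b|^2=1$ are unitary, and they form a sphere $\mathbb S$ of volume $V=2\pi^n/(n-1)!$. We orient it by the coordinates $b$ near the identity. Let $\phi$ be a smooth function equal to $\pi$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put
\begin{equation}
U(y)=\exp\big(-\imath\,\phi(|y|)\,\hat y\cdot\sigma\big),\qquad \hat y=y/|y|,\quad y\in\mathbb R^d .
\end{equation}
The Jacobian of $U:\mathbb R^d\to\mathbb S$ is $J=-\phi'\,(\sin\phi/|y|)^{d-1}$, so that $\int J=V$.

For a large integer $L$, let $u=U(X/L)$, $w=u-1$ and $J_L(x)=L^{-d}J(x/L)$. The last two are supported in $B=\{|x|<L\}$. Physical operators act trivially on spinors. We define
\begin{equation}
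z_L(P)=\det(1+P_Bw)=\det(Q+PuP).
\end{equation}

We denote the blocks of an operator by $A_{11}=PAP$, $A_{12}=PAQ$, and so on, and we invert $u_{11}$ on the range of $P$. We call $P$ \emph{admissible} if $\|(1+P_Bw)^{-1}\|\leq3$. This is a closed condition on $P_B$, and it implies $z_L(P)\neq0$. The identities
\begin{equation}\label{inv}
(1+Pw)^{-1}=Q+u_{11}^{-1}(P-u_{12})=1-Pw(1+P_Bw)^{-1}\chi_B
\end{equation}
show that $\|[P,u]\|\leq\frac12$ implies admissibility, and that admissibility implies $\|u_{11}^{-1}\|\leq7$.

Let $L_x=\max(L,|x|)$. Then
\begin{equation}\label{Lx}
|u(x)-u(y)|\leq C|x-y|/L_x,\qquad \sum_xL_x^{-d-1}\leq C/L .
\end{equation}
Suppose that $|P(x,y)|\leq K(x,y)$ for a majorant $K$, and let $S_x=\sum_y|x-y|K(x,y)$. The Schur test gives
\begin{equation}\label{schur}
\|[P,u]\|\leq C\sup_xS_x/L_x .
\end{equation}
We apply Chebyshev's inequality to each $S_x^{d+1}$ and sum over $x$. With probability at least $1-C/L$, \emph{all} projections bounded by $K$ are then admissible.

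\subsection{The main statement and its proof}

\noindent{\bf Theorem 2.} Let $d=2n-1\geq3$ and assume (H1) and (H2). For every path $\gamma$,
\begin{equation}\label{transport}
\exp\Big(\imath\arg\frac{z_L(P_E(2\pi))}{z_L(P_E(0))}\Big)\longrightarrow e^{2\pi\imath\,\Delta\alpha(\gamma,E)}\qquad(L\to\infty)
\end{equation}
in measure on $\Omega\times\Delta_0$. For every pump $\gamma$ there is an integer $C_n(\gamma)$ such that
\begin{equation}\label{main}
\boxed{\ \oint\big(\ch(\tau,E)+\fl(\tau,E)\big)\,d\tau=C_n(\gamma)\quad\text{for almost every }E\in\Delta .\ }
\end{equation}
This integer is invariant under piecewise $C^1$ homotopies of $\gamma$ in $\mathcal M$.

\medskip\noindent{\bf Remark.} Suppose that disorder is added to a gapped pump, and that (H1) and (H2) hold while its strength increases. Then $C_n$ keeps the value of the clean Chern number after the spectral gap has closed. Also, $z_L=1$ for an atomic insulator. For any Hamiltonian connected to one within $\mathcal M$, Eq.~\ref{transport} therefore gives a real-space formula for the axion angle, $\lim_L\arg z_L(P)$ modulo $2\pi$.

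\medskip\noindent{\it Proof.} The proof uses Lemmas 3 and 4 below, which compute the change of $\arg z_L$ between the crossings and at a crossing.

\emph{Step 1: admissibility along the whole path.} Let $K^*(x,y)$ be the essential supremum over $\tau$ of $|P_E(\tau)(x,y)|$. It is at most the initial value plus the total variation in $\tau$. By Eq.~\ref{meas},
\[
\EE\int_{\Delta_0}K^*(x,y)\,dE\leq C_N\langle x-y\rangle^{-N}.
\]
Since $K^*\leq1$, it is a majorant on $\Omega\times\Delta_0$. Outside a set of pairs $(\omega,E)$ of measure $C/L$, the projection $P_E(\tau)$ is thus admissible for almost every $\tau$. The one-sided limits are admissible too, because the condition is closed.

\emph{Step 2: transport along the path.} For such a pair, $z_L$ stays away from zero. By Proposition 1(iii) and the chain rule, the change of $\arg z_L$ equals, modulo $2\pi$, the integral of its derivative plus the sum of its jumps. We apply Lemma 3 to the derivative. We apply Lemma 4 to each jump, and average that lemma over $x$ with the weights $\beta_x(\rho_k)$. The change of $\arg z_L$ becomes
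\begin{equation}\label{sum}
\frac{2\pi}{V}\sum_xJ_L(x)\,\mu_x+R,\qquad
\mu_x=\int a_x\,d\tau-\sum_{\text{crossings at }E}\mathrm{sgn}(\dot E_k)\,\beta_x(\rho_k)\,\mm_k .
\end{equation}
By Eq.~\ref{count}, the integral of $|R|$ over these pairs $(\omega,E)$ is at most
\[
\sum_xL_x^{-d-1}\int d\tau\ \EE\Big[\Xi_x\int_{\Delta_0}\|\chi_xG_E\|\,dE+\sum_k|\dot E_k|\,\beta_x(\rho_k)\,\Xi_x\ell_x(\rho_k)\Big].
\]
This is at most $C/L$, by Proposition 1(i), (c) and Eq.~\ref{Lx}.

The field $\mu_x(\omega,E)$ is stationary in $x$, independent of $L$, and integrable on $\Omega\times\Delta_0$. Lemma 3 and Eqs.~\ref{count} and \ref{fl} give $\EE\mu_x=\Delta\alpha(\gamma,E)$ for almost every $E$. Since $\int J=V$, the mean ergodic theorem shows that the first term of Eq.~\ref{sum} tends to $2\pi\Delta\alpha(\gamma,E)$ in $L^1(\Omega\times\Delta_0)$. This proves Eq.~\ref{transport}. For a pump the left-hand side of Eq.~\ref{transport} equals $1$, so $\Delta\alpha(\gamma,E)$ is an integer for almost every $E$.

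\emph{Step 3: transport in energy.} Fix $\lambda$ and $E<E'$. As a function of the energy, $P_B$ is a pure jump function of bounded variation. All its values are admissible with probability at least $1-C/L$. Summing Lemma 4 over the levels in $(E,E']$ and using the ergodic theorem as before, we get, in probability,
\begin{equation}\label{vertical}
\exp\Big(\imath\arg\frac{z_L(P_{E'})}{z_L(P_E)}\Big)\longrightarrow e^{2\pi\imath M_\lambda((E,E'])}.
\end{equation}

\emph{Step 4: independence of the energy.} Let $\gamma'$ be the part of a path $\gamma$ between two rational multiples $\tau<\tau'$ of $2\pi$. We apply Eqs.~\ref{transport} and \ref{vertical} to the four sides of the rectangle $[\tau,\tau']\times[E,E']$. For almost every $(E,E')$, this gives
\[
\Delta\alpha(\gamma',E')-\Delta\alpha(\gamma',E)-M_{\lambda(\tau')}((E,E'])+M_{\lambda(\tau)}((E,E'])\in\ZZ .
\]
If $E'-E$ is below a fixed constant, Eq.~\ref{Mbound} makes each of the last two terms smaller than $\frac14$ in modulus. For almost every such pair we can cut $\gamma$ into pieces on which the first two terms are also smaller than $\frac14$. Each piece then gives the integer $0$. Adding the pieces,
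\begin{equation}\label{closed}
\Delta\alpha(\gamma,E')-\Delta\alpha(\gamma,E)=\big(M_{\lambda(2\pi)}-M_{\lambda(0)}\big)((E,E']).
\end{equation}
For a pump the right-hand side vanishes, which proves Eq.~\ref{main}.

\emph{Step 5: homotopy invariance.} By Eq.~\ref{length}, $|C_n(\gamma)|$ is at most a constant times the length of $\gamma$. Hence $C_n=0$ for all sufficiently short loops. The integral in Eq.~\ref{alpha} is additive, and it changes sign when a path is reversed. Cutting a homotopy into small squares completes the proof. \qed

\subsection{The determinant calculation}

Fix a site $x$. There is $g=e^{\imath t\,e\cdot\sigma}$, with $t$ real and $e$ a unit vector, such that $g^2=u(x)^{-1}$. The map $s\mapsto gsg$ is a rotation of $\mathbb S$. Moreover $\det g=1$, because the $\sigma_j$ are traceless for $d\geq3$. Put
\[
v=gug=1+\tilde w,\qquad \tilde w=a+\imath\,b\cdot\sigma ,
\]
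where $a$ and $b$ are real functions of the position. Then $v(x)=1$, the derivative $b'(x)$ has determinant $J_L(x)$, and
\begin{equation}\label{taylor}
|\tilde w(y)|\leq C\frac{|y-x|}{L_x},\qquad |b(y)-b'(x)(y-x)|\leq C\frac{|y-x|^2}{L_x^2}.
\end{equation}
For $|x|<2L$ this is Taylor's theorem. For $|x|\geq2L$ we take $g=1$, and $\tilde w(y)\neq0$ forces $|y-x|\geq|x|/2$.

Both lemmas rest on the following rule. Consider a product of at most $d$ factors $\tilde w$, separated by projections that act trivially on spinors. Take its odd part under $\tilde w\to\tilde w^*$, that is, under $b\to-b$. A product of an odd number of $\sigma_j$'s, fewer than $d$, is traceless. So the spinor trace of the odd part vanishes unless there are $d$ factors, all equal to $\imath\,b\cdot\sigma$. In that case we use $\tr(\sigma_{j_1}\cdots\sigma_{j_d})=(2\imath)^{n-1}\epsilon^{j_1\ldots j_d}$ and linearize $b$. Up to an error of order $L_x^{-d-1}$, the $d$ factors are replaced by the antisymmetrized components of $\tilde X=X-x$, with the coefficient
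\begin{equation}\label{rule}
\imath^d(2\imath)^{n-1}J_L(x)=\imath\,\frac{2\pi}{V}\,c_n\,J_L(x).
\end{equation}

\medskip\noindent{\bf Lemma 3.} Let $\DD=\epsilon(\partial P)^d$ and $a_x=-2\,\im\big(\bar c_n\,\tr(G\DD)(x,x)\big)$. Then $\EE a_x=\ch$ for almost every $(\tau,E)$. If $P$ is admissible, the derivative of $\arg z_L$ in the direction $\dot P$ satisfies
\begin{equation}
\Big|\frac{d}{d\tau}\arg z_L-\frac{2\pi}{V}\sum_xJ_L(x)\,a_x\Big|\leq\sum_xL_x^{-d-1}\,\Xi_x\|\chi_xG\| .
\end{equation}

\noindent{\it Proof.} In Eq.~\ref{ch}, move $\dot P$ to the front by cyclicity and use $P\,\partial_jP=\partial_jP\,Q$. The sum over permutations becomes $n\TT(\dot P(P-Q)\DD)=n\TT(G\DD)-n\TT(G^*\DD)$. Since $\DD^*=(-1)^{n-1}\DD$, we obtain $\ch=-2\,\im(\bar c_n\TT(G\DD))=\EE a_x$.

The derivative of $\log z_L$ is $\Tr(Z\dot P)$, where $Z=w(1+Pw)^{-1}$ is supported in $B\times B$. Put $\Gamma(u)=u_{11}^{-1}u_{12}$. Eq.~\ref{inv} gives $PZQ=\Gamma(u)$ and $QZP=\Gamma(u^*)^*$. Therefore
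\[
\frac{d}{d\tau}\arg z_L=\im\sum_x\tr\big\{G\,\big(\Gamma(u)-\Gamma(u^*)\big)\big\}(x,x).
\]
The sums converge absolutely, because the kernels of $P$ and $G$ are polynomially bounded and decay rapidly off the diagonal.

We have $\Gamma(v)=g^{-1}\Gamma(u)g$ and $\Gamma(v^*)=g\Gamma(u^*)g^{-1}$. In the term labelled $x$ we may thus replace $u$ by $v$. Now expand:
\[
\Gamma(v)=\sum_{k=0}^{d-1}(-\tilde w_{11})^k\tilde w_{12}+v_{11}^{-1}(-\tilde w_{11})^d\tilde w_{12}.
\]
By admissibility, Eq.~\ref{taylor} and (a), the remainder applied to $\chi_x$ has norm at most $\Xi_xL_x^{-d-1}$. The same holds for $v^*$. The difference of the two finite sums is twice their odd part. By Eq.~\ref{rule}, its spinor trace is
\[
2\imath\,\frac{2\pi}{V}\,c_nJ_L(x)\,\epsilon(P\tilde X)^dQ,
\]
with an error of the same size. Since the $\tilde X_j$ commute, the part of $P\tilde X_iP\tilde X_jP$ antisymmetric in $i,j$ equals that of $-P\,\partial_iP\,\partial_jP$. Also $P\tilde X_jQ=\imath P\,\partial_jP$. Hence $\epsilon(P\tilde X)^dQ=(-1)^{n-1}\imath P\DD$, and the statement follows from $(-1)^{n-1}c_n=\bar c_n$. \qed

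\medskip\noindent{\bf Lemma 4.} Let $P_k^\pm$ be admissible, and let $\mathrm{Arg}$ denote the principal value. For every site $x$,
\begin{equation}
\boxed{\ \Big|\mathrm{Arg}\,\frac{z_L(P_k^+)}{z_L(P_k^-)}-\frac{2\pi}{V}J_L(x)\,\mm_k\Big|\leq L_x^{-d-1}\,\Xi_x\,\ell_x(\rho_k).\ }
\end{equation}

\noindent{\it Proof.} We drop the index $k$ and take blocks with respect to $P=P^-$. The ratio of the determinants is the determinant of the Schur complement
\[
S(u)=\rho u\rho-\rho uP\,u_{11}^{-1}Pu\rho ,
\]
a matrix of size $r=2^{n-1}\Tr\rho$. Since $S(v)=gS(u)g$ and $\det g=1$, we may replace $u$ by $v$. Expanding $v_{11}^{-1}$ as above gives
\[
S(v)=1+s_1+\cdots+s_d+s_{d+1},
\]
where $s_j$ is homogeneous of degree $j$ in $\tilde w$ for $j\leq d$, and $s_{d+1}$ is the remainder. By (a), (b) and admissibility, $\|s_j\|\leq\eta^j$ for all $j\leq d+1$, with $\eta=\Xi_x\ell_x(\rho)/L_x$.

Suppose first that $r\eta$ is smaller than a suitable constant. Then the power series of $\Tr\log S(v)$ converges, and its imaginary part is the principal value. It equals its part $\Pi(\tilde w)$ of degree at most $d$, up to an error $Cr\eta^{d+1}$. To identify $\Pi$, replace $\tilde w$ by a small multiple of itself. Then $\log\det S$ is the trace of the difference of $\log(1+P^\pm\tilde wP^\pm)$, so
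\[
\Pi(\tilde w)=\sum_{j=1}^d\frac{(-1)^{j-1}}{j}\,\Tr\big\{(P^+\tilde w)^j-(P^-\tilde w)^j\big\}.
\]
Since $\Pi(\tilde w^*)=\overline{\Pi(\tilde w)}$, the odd part of $\Pi$ is $\imath\,\im\Pi$. Eqs.~\ref{rule} and \ref{moment} give $\im\Pi=\frac{2\pi}{V}J_L(x)\mm$, up to the stated error. By (b), the powers of $r$ and $\ell_x(\rho)$ can be absorbed.

If $r\eta$ is not small, then $1\leq Cr\eta\leq\Xi_x\ell_x(\rho)/L_x$. The principal value is at most $\pi$, and the second term is at most $L_x^{-d}\Xi_x\ell_x(\rho)$. By (b), each of them separately obeys the bound. \qed

\section{Quantization of the magneto-electric response}

Let now $d=3$. Time reversal is an antiunitary $\Theta$ that acts on the orbitals of each site, with $\Theta^2=-1$. We call an operator \emph{symmetric} if it commutes with $\Theta$ for almost every $\omega$. We call a random projection \emph{localized} if $\EE|P(x,y)|\leq C_N\langle x-y\rangle^{-N}$ for all $N$.

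Let $F$ be the multiplication by $\hat x\cdot\sigma$, with any unit vector in place of $\hat x$ at $x=0$. The strong $\ZZ_2$ index \cite{GS,KK} of a covariant, symmetric, localized projection is
\begin{equation}
\nu(P)=\dim\ker T \bmod 2,\qquad T=PFP\ \text{ on }\ \mathrm{Ran}\,P\otimes\mathbb C^2 .
\end{equation}

Let $P_+$ and $P_-$ be two such projections. An \emph{insulating interface} between them is a localized projection $\hat P$ such that, for all $N$,
\begin{equation}\label{interface}
\EE\,|\hat P(x,y)-P_\pm(x,y)|\leq C_N\langle x_3\rangle^{-N}\qquad\text{for }\pm x_3\geq0 .
\end{equation}
We require that $\hat P$ be covariant under the translations in $x_1$ and $x_2$, and that these act ergodically. We do not require it to be symmetric. A surface is the case $P_-=0$. These bounds hold, for instance, for the Fermi projection of a Hamiltonian that agrees with the two bulk Hamiltonians outside a slab, if all three obey the Aizenman-Molchanov bound at the Fermi energy. This follows from the resolvent identity, as in Section 5 of Ref.~\cite{PLB}.

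Following Ref.~\cite{EMV}, we define the Hall conductivity of the interface, in units of $e^2/h$, by summing the Kubo-Chern formula over the layers:
\begin{equation}\label{sigma}
\sigma_H=2\pi\imath\sum_{x\in\{(0,0)\}\times\ZZ}\EE\,\tr\big(\hat P[\partial_1\hat P,\partial_2\hat P]\big)(x,x).
\end{equation}

\medskip\noindent{\bf Theorem 5.} (i) Assume (H1) and (H2), and let $\gamma$ be a path with symmetric endpoints. Then $\Delta\alpha(\gamma,E)$ has the same value $\Delta\alpha(\gamma)$ for almost every $E\in\Delta$. If $\nu_0$ and $\nu_1$ are the indices of the endpoints, then
\begin{equation}
\boxed{\ \Delta\alpha(\gamma)\in\tfrac12(\nu_1-\nu_0)+\ZZ .\ }
\end{equation}
(ii) For every insulating interface, the sum in Eq.~\ref{sigma} converges absolutely and
\begin{equation}
\boxed{\ \sigma_H\in\tfrac12\big(\nu(P_+)-\nu(P_-)\big)+\ZZ .\ }
\end{equation}

\noindent{\bf Remark.} Time reversal changes the signs of $\ch$ and $\fl$. So Eq.~\ref{ME} holds with the integer of Theorem 2, and the parity of that integer is $\nu_1-\nu_0$.

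\medskip\noindent{\it Proof.} (i) For a symmetric Hamiltonian the trace in Eq.~\ref{moment} is real, while $c_2$ is imaginary. Since $\mm_k$ is real, it vanishes. Eq.~\ref{closed} then gives the independence of $E$. By Lemma 6 below, the left-hand side of Eq.~\ref{transport} tends to $(-1)^{\nu_1-\nu_0}$.

(ii) We move $u$ across the interface. Let $u^t=U(X/L-te_3)$ for $-2\leq t\leq2$, and let $z(t)$ be the determinant formed with $P=\hat P$ and $u^t$. Eqs.~\ref{Lx} and \ref{schur} hold uniformly in $t$. With probability at least $1-C/L$, the projections $\hat P$ and $P_\pm$ are thus admissible for all $t$.

At $t=\pm2$, the support of $u^t-1$ lies at distance at least $L$ from the interface. By Eq.~\ref{interface}, the restriction of $\hat P-P_\pm$ to it tends to zero in trace norm, in probability. Admissibility, Lemma 6 and covariance then give
\begin{equation}\label{ends}
z(\pm2)/|z(\pm2)|\longrightarrow(-1)^{\nu(P_\pm)}\quad\text{in probability}.
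\end{equation}

We next compute the change of the phase. Put $A_j=U^{-1}\partial U/\partial y_j$ and
\[
\xi=(u^t)^{-1}du^t/dt=-A_3(X/L-te_3).
\]
Since $\xi$ is traceless on spinors,
\[
\frac{d}{dt}\log z=\Tr\big(u_{11}^{-1}Pu\,\xi P\big)=\sum_x\tr\big(\xi_{21}\Gamma(u)\big)(x,x).
\]
In the term labelled $x$, we may replace $\xi$ by $\xi-\xi(x)$, and $u$ by $u(x)^{-1}u$. We expand $\Gamma$ to second order, as in Lemma 3. The remainder contributes at most $\Xi_xL_x^{-4}$, which sums to $O(1/L)$ in the mean. Separating the linear parts of $\xi$ and $u$, we write what is left as
\begin{equation}\label{local}
-L^{-2}\,\tr\Big(\frac{\partial A_3}{\partial y_j}A_i\Big)\Big(\frac xL-te_3\Big)\ \tr\big(Q\,\partial_jP\,\partial_iP\big)(x,x)+R_x(P).
\end{equation}
Here $R_x(P)$ is a sum of diagonal elements of products of $P$ with multiplication operators. These operators are real combinations of $1$ and the $\imath\sigma_j$, are bounded by powers of $\langle X-x\rangle$, and carry in total a factor $L_x^{-3}$.

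Such multiplication operators commute with the antiunitary $\mathcal C$ of Lemma 6. Hence $R_x(P_\pm)$ is real. Replacing $\hat P$ by $P_\pm$, one factor at a time, and using Eq.~\ref{interface} with H\"older's inequality, we get
\[
\EE|\im R_x(\hat P)|\leq C_NL_x^{-3}\langle x_3\rangle^{-N}.
\]
This also sums to $O(1/L)$. For the same reason, the antisymmetric tensor
\[
c_{ji}(x)=\im\tr\big(Q\,\partial_jP\,\partial_iP\big)(x,x)
\]
satisfies $\EE|c_{ji}(x)|\leq C_N\langle x_3\rangle^{-N}$. Let $\bar c_{ji}=\sum_{x_3}\EE\,c_{ji}(0,0,x_3)$. Since $\tr(\partial_1P\,\partial_2P)(x,x)$ is real, Eq.~\ref{sigma} converges absolutely and $\sigma_H=4\pi\bar c_{12}$.

The spinor trace in Eq.~\ref{local} is real. We integrate over $t$ and apply the mean ergodic theorem in each layer. The change of $\arg z$ tends in probability to
\[
-\sum_{j,i}\bar c_{ji}\int\tr\Big(\frac{\partial A_3}{\partial y_j}A_i\Big)dy
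=-\sum_{j<i}\bar c_{ji}\int\tr\big(A_3[A_j,A_i]\big)\,dy .
\]
Here we integrated by parts and used $\partial A_i/\partial y_j-\partial A_j/\partial y_i=-[A_j,A_i]$. Only $(j,i)=(1,2)$ contributes, and $\tr(A_3[A_1,A_2])=4J$. The limit is therefore $-8\pi^2\bar c_{12}=-2\pi\sigma_H$. Comparison with Eq.~\ref{ends} completes the proof. \qed

\medskip\noindent{\bf Lemma 6.} Let $P$ be a covariant, symmetric, localized projection. Almost surely, $T$ is Fredholm, $\nu(P)$ takes a non-random value, and for all large $L$ the number $z_L(P)$ is real with sign $(-1)^{\nu(P)}$.

\medskip\noindent{\it Proof.} Let $\mathcal C$ be the tensor product of $\Theta$ with the time reversal of the spinor space $\mathbb C^2$. It commutes with $P$ and $u$, and anticommutes with $F$. In particular $z_L$ is real.

By the Borel-Cantelli lemma, $S_x\leq C(\omega)\langle x\rangle^{1/2}$ almost surely. The Schur test then shows that $[P,F]$ is compact, and that $\|[P,\phi(|X|/L)]\|\to0$. Hence $T^2-1$ is compact and $T$ is Fredholm. Moving the origin changes $F$ by a compact operator that anticommutes with $\mathcal C$. Along the linear interpolation the spectrum of $T$ remains symmetric about $0$, so the parity of the kernel does not change. By ergodicity, $\nu$ is non-random.

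We now work on $\mathrm{Ran}\,P\otimes\mathbb C^2$. Let $\Pi_0$ project onto $\ker T$, and put
\[
\Sigma=\mathrm{sgn}\,T,\qquad \Phi=P\phi(|X|/L)P,\qquad Y=\tfrac12(\Phi\Sigma+\Sigma\Phi).
\]
Write $\approx$ for equality up to terms that tend to zero in norm. The operators $\Sigma-T$ and $\Pi_0$ are compact, and $\Phi\to\pi$ strongly. Therefore
\[
[\Phi,\Sigma]\approx[\Phi,T]\approx0,\qquad \Pi_0\cos\Phi\approx-\Pi_0,\qquad(\Sigma-T)\sin\Phi\approx0 .
\]
It follows that $e^{-\imath Y}\approx\Pi_0+(1-\Pi_0)\cos\Phi-\imath\Sigma\sin\Phi$, and so
\[
e^{-\imath Y}(1-2\Pi_0)\approx\cos\Phi-\imath T\sin\Phi\approx PuP .
\]
The operators at the two ends commute with $\mathcal C$ and differ from $1$ by finite rank, and the one on the left is unitary. For large $L$, the segment between them thus consists of operators with real non-zero determinants. Finally $\Tr Y=0$, because $Y$ anticommutes with $\mathcal C$. The determinant of the left-hand side is therefore $(-1)^{\dim\ker T}$. \qed

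\section{The role of the Fermi-level term}

We stay in dimension three. We first show that the uncorrected Chern number need not be quantized.

\medskip\noindent{\bf Proposition 7.} There is a pump with independent, uniformly distributed on-site disorder which satisfies (H1) and (H2) and has $C_2=0$, but for which $\oint\ch\,d\tau\in(-0.4,-0.2)$ for almost every $E\in\Delta$.

\medskip\noindent{\it Proof.} Take four orbitals, labelled $0,\ldots,3$. For each $x$, form a molecule from orbital $0$ at $x$ and orbital $j$ at $x+e_j$, for $j=1,2,3$. The molecules are not coupled. With $\zeta=e^{2\pi\imath/3}$, define the orthonormal vectors
\[
\psi=\tfrac1{\sqrt3}(0,1,1,1),\qquad \psi_t=\cos t\,(1,0,0,0)+\tfrac{\sin t}{\sqrt3}(0,1,\zeta,\zeta^2).
\]
Each molecule has the Hamiltonian
\[
3-6|\psi\rangle\langle\psi|+(s-3)|\psi_t\rangle\langle\psi_t|+V_\omega,\qquad (t,s)\in\mathcal M=[0,\tfrac\pi4]\times[-2,2].
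\]
The entries of the diagonal matrix $V_\omega$ are independent and uniform in $[-\delta,\delta]$, with $\delta$ small. Let $\Delta=(-1,1)$. Then (H2) is the Wegner estimate. A molecule has at most one level in $\Delta$, and for given $(t,s)$ the levels of different molecules are almost surely distinct. So $\KK$ has finite range and (H1) holds.

The pump runs along the boundary of $\mathcal M$, through $(0,-2)$, $(\frac\pi4,-2)$, $(\frac\pi4,2)$ and $(0,2)$. It is contractible, so $C_2=0$. The level of each molecule crosses $E$ once upward, at $t=\frac\pi4$, and once downward, at $t=0$.

On a molecule, $X_j$ is the projection onto orbital $j$, up to a constant. Eq.~\ref{moment} therefore reads
\[
\mm=\vartheta(P^+)-\vartheta(P^-),\qquad \vartheta(P)=4\pi\,\im\big(\langle1|P|2\rangle\langle2|P|3\rangle\langle3|P|1\rangle\big).
\]
Here $P^-$ has rank one, so $\vartheta(P^-)=0$. Up to $O(\delta)$, the range of $P^+$ is spanned by $\psi$ and $\psi_t$, and the three matrix elements equal $\frac13(1+\bar\zeta\sin^2t)$. Thus $\mm=O(\delta)$ at $t=0$, and $\mm=-\pi\sqrt3/18+O(\delta)$ at $t=\frac\pi4$. There is one molecule per unit cell, so Eqs.~\ref{count} and \ref{main} give
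\[
\oint\ch\,d\tau=-\oint\fl\,d\tau=-\frac{\pi\sqrt3}{18}+O(\delta).
\]
Since $\pi\sqrt3/18=0.302\ldots$, the statement follows. \qed

\medskip A direct sum with a gapped pump gives such an example for every value of $C_2$.

Numerical work, such as Ref.~\cite{LP26}, replaces $P$ by a smooth function of $H$. Let $\kappa$ be a smooth probability density of compact support, let $\kappa_\varepsilon(s)=\varepsilon^{-1}\kappa(s/\varepsilon)$, and put
\[
p=\int\kappa_\varepsilon(E'-E)\,P_{E'}\,dE' .
\]
Let $\ch_\varepsilon$ be given by Eq.~\ref{ch} with $p$ in place of $P$, and let
\begin{equation}
\mathrm{cor}_\varepsilon=50\pi\,\epsilon^{ijl}\,\TT\big(\dot p\,(p-p^2)\,\partial_ip\;p\;\partial_jp\,\partial_lp\big).
\end{equation}

\medskip\noindent{\bf Proposition 8.} Assume (H1) and (H2), and suppose that for almost every $\tau$ the eigenvalues in $\Delta$ are almost surely simple. As $\varepsilon\to0$, in the sense of distributions in $E\in\Delta$,
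\begin{equation}
\oint\ch_\varepsilon\,d\tau\longrightarrow C_2-\frac56\oint\fl\,d\tau,\qquad
\boxed{\ \oint(\ch_\varepsilon+\mathrm{cor}_\varepsilon)\,d\tau\longrightarrow C_2 .\ }
\end{equation}

\noindent{\it Proof.} Write $D$ for the factors $\partial_jp$, with antisymmetrization understood. Both densities have the form $\TT(\dot p\,R(p))$, with
\[
R_1(p)=\pi\,(DDDp-DDpD+DpDD-pDDD),\qquad R_2(p)=50\pi\,(p-p^2)DpDD .
\]
The kernels of $R_1(p)$ and $R_2(p)$ have a majorant that is independent of $E$ and $\varepsilon$. By Eq.~\ref{DK},
\[
\dot p=\int\kappa_\varepsilon(E'-E)\,\dot P_{E'}\,dE'-\sum_k\kappa_\varepsilon(E_k-E)\,\dot E_k\,\rho_k .
\]
We integrate against a test function of $E$ and use dominated convergence. The first term tends to $\dot P$ in $L^1(dE)$, entry by entry, and $p\to P$ for almost every $E$. It contributes $\ch$ for $R_1$, and zero for $R_2$.

In the second term we substitute $E=E_k-\varepsilon s$. Then $p$ tends entrywise to $p_t=P_k^-+t\rho_k$, with $t=\int_s^\infty\kappa$. By covariance, the contribution is given by the formula for $\fl$ in Eq.~\ref{fl}, with $\mm_k$ replaced by
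\[
\int_0^1\Tr\big(\rho_kR(p_t)\big)\,dt .
\]
The operator $p_t$ has the eigenvalues $1$, $t$ and $0$. The block of $\partial_jp_t$ between the eigenspaces for $t'$ and $t''$ is $\imath(t''-t')$ times the corresponding block of $X_j$. In particular the diagonal blocks vanish. Using Eq.~\ref{moment3} and its complex conjugate, we find
\[
\Tr\big(\rho_kR_1(p_t)\big)=t(1-t)\,\mm_k,\qquad \Tr\big(\rho_kR_2(p_t)\big)=25\,t^2(1-t)^2\,\mm_k .
\]
The integrals over $t$ are $\frac16\mm_k$ and $\frac56\mm_k$. The statement now follows from Theorem 2. \qed

\end{document}
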